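\documentclass[aps,prd,onecolumn,eqsecnum,amsmath,nofootinbib]{revtex4}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}
\title{Overtone asymptotics of total transmission modes in the draining bathtub model with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate analytically all but finitely many of the (right) total transmission modes (TTMs) of the draining bathtub model (DBM) with vorticity, of which only a few low modes had been computed numerically. For every nonzero circulation $B$, core radius $r_0>0$ and azimuthal number $m$, we prove that they form two infinite towers of simple modes in the upper half plane, with limiting spacing $\pi/(r_0-\arctan r_0)$ in horizon units. Their frequencies are given in closed form, with an error that vanishes as the overtone number $n$ grows. Hence only finitely many TTMs have a negative imaginary part, and the $n$th overtone migrates by a distance of order $n$ when $r_0$ is changed and of order $\sqrt n$ when $B$ is changed. The towers are absent for the irrotational vortex. They are present for $m=0$, where TTMs had been reported not to exist.
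\end{abstract}

\maketitle

\section{Introduction}

A perturbed black hole rings down at a discrete set of complex frequencies, the quasinormal modes (QNMs), which are the poles of its scattering amplitudes~\cite{BCS}. The lowest of them are usually computed numerically. The high overtones can often be found analytically, because they are controlled by the singularities of the wave equation at complex radius~\cite{MN}.

The zeros of the reflection amplitude form a second spectrum, the total transmission modes (TTMs). They include the algebraically special modes of Schwarzschild and Kerr black holes~\cite{Andersson,CookLu,Chen}, and an incident wave tuned to one of them is absorbed without reflection while the driving lasts~\cite{Tuncer}. Pseudospectra and explicit deformations of the potential show that complex TTMs can be very sensitive to perturbations~\cite{Zhou,Dong}. For the Kerr black hole, an asymptotic TTM spectrum was derived with the WKB method by Keshet and Neitzke~\cite{KN}.

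Analogue gravity brings such scattering problems into the laboratory~\cite{Unruh}, and the draining bathtub model (DBM) is its standard rotating example~\cite{Visser}. Its highly damped QNMs were examined in Ref.~\cite{BCL}, where no asymptotic frequencies were found in the non-rotating case. Patrick et al.~\cite{Patrick} added a rotational core, whose vorticity acts as a local mass. Yu and Wu~\cite{YW} recently computed four TTMs of this model for each of $m=1,2,3$ with a pseudospectral method. They found imaginary parts of both signs, observed that the overtones migrate much farther than the fundamental mode when the vortex is varied, and reported no TTMs for $m=0$. To our knowledge there is no analytic result on this spectrum. In particular, it has not been known how many TTMs there are, where they lie, or what law governs their migration.

In this work we answer these questions for all TTMs but finitely many, at every value of the parameters. The reflected wave at high frequency has three sources: the centre $r=0$, and two turning points that cluster at a complex pole of the vorticity. The overtones are the frequencies at which the three contributions cancel.

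The underlying ideas are classical. Reflection by complex turning points goes back to Pokrovskii and Khalatnikov~\cite{PK} (see also Ref.~\cite{Berry}), and reflection zeros caused by the interference of several such points are discussed in Ref.~\cite{Chebotarev}. The Bessel model at the centre and the definition of boundary conditions at complex radius follow Refs.~\cite{MN,KN,BCL}. Ratios of Wronskians of recessive solutions are a standard tool~\cite{Sibuya,Masoero}, and Ref.~\cite{Param} applies exact WKB analysis to QNM overtones of potentials with higher-order poles. What is new here is the resulting TTM spectrum, together with the error estimates and the proof that no other large TTMs exist.

Sec.~\ref{sec:set} defines the spectral problem and its complex geometry. Sec.~\ref{sec:TTM} states the main result, derives it from three lemmas and compares it with the published data. We conclude in Sec.~\ref{sec:con}. The lemmas are proved in Appendices~\ref{app:centre}, \ref{app:pole} and~\ref{app:low}.

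\section{Set up}\label{sec:set}

We use units in which the sound speed $c$ and the drain rate $D$ equal one, so the horizon is at $r_{\rm H}=1$. For the profile $V_\theta=Br/(r_0^2+r^2)$, put
\begin{equation}
f=1-\frac1{r^2},\qquad \Omega=\frac{B}{r^2+r_0^2},\qquad \Omega_v=\frac{2Br_0^2}{(r^2+r_0^2)^2},\qquad \Omega_{\rm H}=\Omega(1).
\end{equation}
The radial equation of Refs.~\cite{Patrick,YW} then reads
\begin{equation}\label{master}
\frac{\dd^2\Psi}{\dd z^2}=\big(p^2+v+V_1\big)\Psi,\qquad \dd z=\frac{\dd r}{f},
\end{equation}
where
\begin{equation}
k=-\ii\omega,\qquad p=k+\ii m\Omega,\qquad v=f\Omega_v^2,\qquad V_1=f\Big(\frac{m^2-1/4}{r^2}+\frac{5}{4r^4}\Big).
\end{equation}
Its singular points are $r=0,\pm1,\pm\ii r_0,\infty$. We write $W(X,Y)=XY_z-X_zY$ for the Wronskian.

A right TTM is ingoing at both ends. At the horizon this means that $\Psi$ is $(r-1)^{-\ii(\omega-m\Omega_{\rm H})/2}$ times a holomorphic function. The Frobenius solution $\Psi_{\rm H}$ of this form is meromorphic in $\omega$, with poles at most at $\omega=m\Omega_{\rm H}-\ii N$, $N=1,2,\dots$

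At infinity, the condition $\Psi\simeq\ee^{-\ii\omega r}$ on the real axis selects a unique solution only when $\im\omega\le0$. As usual, we continue that solution analytically in $\omega$ to the plane cut along the positive imaginary axis,
\begin{equation}\label{sheet}
\omega\neq0,\qquad -3\pi/2\le\arg\omega\le\pi/2,
\end{equation}
with both edges of the cut included. Explicitly, $\Psi_{\rm in}$ is the solution with $\Psi_{\rm in}\simeq \ee^{kr}$ along the ray $\arg r=-\pi/2-\arg\omega$, where it is recessive, carried back to the positive axis along large arcs. It is holomorphic in $\omega$, and its asymptotic form holds in every direction within $\pi$ of that ray~\cite[Ch.~7]{Olver}.

A TTM is a frequency in (\ref{sheet}) at which $\Psi_{\rm in}$ satisfies the horizon condition. Away from the possible poles of $\Psi_{\rm H}$, the TTMs are the zeros of $W(\Psi_{\rm H},\Psi_{\rm in})$, that is, of the continued reflection amplitude. Complex conjugation maps $(\omega,m)$ to $(-\bar\omega,-m)$. It is therefore enough to treat $\re\omega\ge0$, where $-\pi\le\arg k\le0$, for all $m$.

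We measure the tortoise coordinate and the WKB phase from the centre, using principal branches:
\begin{equation}\label{xi}
z=r-\artanh r,\qquad \Theta=\Omega_{\rm H}\Big(r_0\arctan\frac r{r_0}-\artanh r\Big),\qquad \xi=kz+\ii m\Theta .
\end{equation}
Then $\dd\Theta/\dd z=\Omega$ and $\dd\xi/\dd z=p$. Near the centre $z\simeq-r^3/3$, and we set $\arg z\simeq\pi+3\arg r$ there.

The function $z(r)$ is a Schwarz--Christoffel map. It sends $(0,1)$ to the negative real axis, the lower edge of $(1,\infty)$ to the line $\im z=\pi/2$, and the negative imaginary axis to itself. It thus maps the fourth quadrant conformally onto
\begin{equation}
\{-\pi/2<\arg z<\pi,\ \ \im z<\pi/2\},
\end{equation}
and the third and first quadrants follow by reflection. Let $\mathcal R_\alpha$ be the curve in the $r$ plane on which $\arg z=\alpha$.
\begin{itemize}
\item For $-\pi\le\alpha\le0$, the curve $\mathcal R_\alpha$ runs from $0$ to $\infty$ in the lower half plane, with $\arg r\to\alpha$.
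\item $\mathcal R_\pi$ is the segment $(0,1)$, which ends at the horizon.
\item $\mathcal R_{2\pi}$ is the mirror image of $\mathcal R_0$ in the first quadrant.
\end{itemize}
The only singular point in the open lower half plane is the pole $r=-\ii r_0$. It lies on $\mathcal R_{-\pi/2}$, at
\begin{equation}
z=-\ii\delta,\qquad \delta=r_0-\arctan r_0 .
\end{equation}

\section{TTM spectra}\label{sec:TTM}

Besides $\delta$, the spectrum involves the real constants
\begin{gather}
g=\frac{|B|r_0^3}{2(1+r_0^2)^{3/2}},\qquad \mu=m\Omega_{\rm H}r_0,\qquad J=\frac{2\sqrt\pi\,\Gamma(3/4)}{\Gamma(1/4)}\approx1.198,\qquad \gamma=\frac{J\sqrt g}{\delta},\\
\kappa=\frac\mu2\ln\frac{16r_0^3}{|B|\sqrt{1+r_0^2}}-2m\Omega_{\rm H}\arctan r_0+\frac{\pi g}{2r_0},
\end{gather}
and the functions
\begin{equation}\label{chi}
\chi(\omega)=-2\delta\omega+2J\sqrt{g\omega}+\frac\mu2\ln\omega+\kappa,\qquad
\Delta(\omega)=-2(1+\ii)J\sqrt{g\omega}+\frac{\ii\pi\mu}2-\frac{\pi g}{r_0}.
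\end{equation}
For $0\le\arg\omega\le\pi/2$ we have $\re[(1+\ii)\sqrt\omega]\ge0$, and so
\begin{equation}\label{less}
|\ee^{\Delta}|\le\ee^{-\pi g/r_0}<1 .
\end{equation}

\begin{theorem}\label{thm}
Let $B\neq0$, $r_0>0$ and $m\in\mathbb Z$. Apart from finitely many modes, the TTM spectrum consists of two infinite sequences of simple modes, $\omega_n^+(m)$ and $\omega_n^-(m)=-\overline{\omega_n^+(-m)}$, with $n\ge n_0$. The frequency $\omega=\omega_n^+$ satisfies
\begin{equation}\label{quant}
\chi(\omega)+\ln\big(1+\ee^{\Delta(\omega)}\big)=-(2n-1)\pi\ii+O(n^{-1/2}).
\end{equation}
Explicitly, with $\lambda_n=(n-\frac12)\pi/\delta$,
\begin{equation}\label{main}
\omega_n^+=\ii\lambda_n+\gamma\,\ee^{\ii\pi/4}\sqrt{\lambda_n}+\frac{\mu}{4\delta}\ln(\ii\lambda_n)+\frac{\gamma^2}2+\frac{\kappa}{2\delta}+\frac1{2\delta}\ln\big(1+q\,\ee^{-\ii\tau_n}\big)+O\Big(\frac{\ln n}{\sqrt n}\Big),
\end{equation}
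where
\begin{equation}
q=\ee^{-\delta\gamma^2-\pi g/r_0}<1,\qquad \tau_n=2\delta\gamma\sqrt{2\lambda_n}+\delta\gamma^2-\frac{\pi\mu}2 .
\end{equation}
At fixed $m$, the index $n_0$ and the error bounds are uniform on compact sets of $B\ne0$, $r_0>0$. For the irrotational vortex $r_0=0$, there are no TTMs of sufficiently large $|\omega|$.
\end{theorem}

The proof uses one lemma for the centre, one for the pole and one for low frequencies. The model at the centre is $w_{\xi\xi}=[1-5/(36\xi^2)]w$, with solutions
\begin{equation}
U_j(\xi)=\sqrt{2\xi_j/\pi}\;K_{1/3}(\xi_j),\qquad \xi_j=\xi\,\ee^{-\ii j\pi}.
\end{equation}
They obey $U_j\simeq\ee^{-\xi_j}$ for $|\arg\xi_j|<3\pi/2$. The identity $K_\nu(\xi\ee^{\ii\pi})+K_\nu(\xi\ee^{-\ii\pi})=2\cos(\pi\nu)K_\nu(\xi)$ gives $U_{-1}-U_1=\ii U_0$. Their Wronskians in $\xi$ are therefore
\begin{equation}\label{WU}
W(U_{\pm1},U_0)=-2,\qquad W(U_1,U_{-1})=-2\ii .
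\end{equation}
The Wronskian in $z$ of two functions $p^{-1/2}w$ equals the Wronskian in $\xi$ of the two functions $w$.

\begin{lemma}\label{lem:centre}
Fix $\alpha\in[-\pi,0]\cup\{\pi,2\pi\}$ with $\alpha\ne-\pi/2$, and let $j$ be an integer with $|\alpha+\arg k-j\pi|\le\pi/2$. For large $|k|$, the solution that behaves as $p^{-1/2}\ee^{-\xi_j}$ at the far end of $\mathcal R_\alpha$ satisfies
\begin{equation}
p^{1/2}\Psi=U_j(\xi)+O(|k|^{-2/3})
\end{equation}
on the arc $|kz|=1$, $-\pi\le\arg z\le2\pi$. The same estimate holds for the $\xi$ derivative. For $r_0=0$ the statement holds with error $O(|k|^{-1/3})$.
\end{lemma}

When $\arg k$ is close to zero we need two more solutions. Let $\zeta=z+\ii\delta$, and cut the lower half of the $r$ plane from the pole to infinity along $\zeta\le0$. All solutions are single valued in the cut domain. Let $\Psi_{\rm out}\simeq p^{-1/2}\ee^{-\xi}$ be the solution recessive on $\mathcal R_0$, and hence as $\zeta\to+\infty$. Let $\Psi_{\rm M}$ be a solution recessive on $\mathcal R_{-\pi}$, and hence as $\zeta\to-\infty$ on the upper edge of the cut. By its definition, $\Psi_{\rm in}$ is recessive as $\zeta\to-\infty$ on the lower edge. Define
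\begin{equation}
S(X,Y)=\frac{W(X,Y)}{W(X,\Psi_{\rm out})\,W(Y,\Psi_{\rm out})}.
\end{equation}
This ratio does not depend on the normalization of $X$ and $Y$. Expanding in a basis that contains $\Psi_{\rm out}$ shows that it is exactly additive:
\begin{equation}\label{add}
S(X,Z)=S(X,Y)+S(Y,Z).
\end{equation}

\begin{lemma}\label{lem:pole}
Let $B\ne0$ and $r_0>0$. There is a small $\epsilon>0$ such that, for $-\epsilon\le\arg k\le0$ and large $|k|$, neither $\Psi_{\rm M}$ nor $\Psi_{\rm in}$ is proportional to $\Psi_{\rm out}$, and
\begin{equation}\label{Spole}
S(\Psi_{\rm M},\Psi_{\rm in})=-\frac\ii2\,\ee^{\chi}\big[1+\ee^{\Delta}+O(|k|^{-1/2})\big].
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:low}
Let $B\ne0$ and $r_0>0$. There are no TTMs of sufficiently small $|\omega|$.
\end{lemma}

\noindent\textit{Proof of Theorem~\ref{thm}.} We take $|k|$ large and divide the range $-\pi\le\arg k\le0$ into three parts.

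(i) Let $-\pi\le\arg k\le-\pi/2$, so that $\im\omega\le0$. Continue $\Psi_{\rm in}$ from $r>1$ to the segment $(0,1)$, once through the fourth quadrant and once through the first. Lemma~\ref{lem:centre} applies to the first continuation with $(\alpha,j)=(0,-1)$ and to the second with $(\alpha,j)=(2\pi,1)$. By Eq.~(\ref{WU}) the two continuations are linearly independent. At a TTM, $\Psi_{\rm in}$ is a power of $r-1$ times a holomorphic function, so they would be proportional. This range therefore contains no large TTM.

(ii) Let $-\pi/2\le\arg k\le-\epsilon$. On $\mathcal R_\pi$, the function $\ee^{\xi}$ is asymptotic to a multiple of $(1-r)^{-\ii(\omega-m\Omega_{\rm H})/2}$. Thus Lemma~\ref{lem:centre} applies to $\Psi_{\rm H}$ with $(\alpha,j)=(\pi,1)$. It applies to $\Psi_{\rm in}$ with $\alpha=(\epsilon-\pi)/2$ and $j=-1$, since that ray lies in the fourth quadrant. Eq.~(\ref{WU}) again gives a nonzero Wronskian, so there is no large TTM.

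For $r_0=0$ there is no pole to avoid. The same argument with $\alpha=-3\pi/4$ then covers all of $-\pi/2\le\arg k\le0$. Together with (i), this proves the last statement of the theorem.

(iii) Let $-\epsilon\le\arg k\le0$. Lemma~\ref{lem:centre} applies to $\Psi_{\rm H}$, $\Psi_{\rm out}$ and $\Psi_{\rm M}$ with $(\alpha,j)=(\pi,1)$, $(0,0)$ and $(-\pi,-1)$. By Eq.~(\ref{WU}),
\begin{equation}\label{Scentre}
S(\Psi_{\rm H},\Psi_{\rm M})=-\frac\ii2\big[1+O(|k|^{-2/3})\big].
\end{equation}
Put $G=S(\Psi_{\rm M},\Psi_{\rm in})/S(\Psi_{\rm H},\Psi_{\rm M})$, a holomorphic function of $\omega$. By Eq.~(\ref{add}), $W(\Psi_{\rm H},\Psi_{\rm in})$ equals $1+G$ times a nonvanishing holomorphic factor. By Eqs.~(\ref{less}), (\ref{Spole}) and (\ref{Scentre}), $G$ has a holomorphic logarithm
\begin{equation}
\Lambda(\omega)=\chi(\omega)+\ln(1+\ee^{\Delta(\omega)})+O(|\omega|^{-1/2}).
\end{equation}
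The TTMs in this sector are thus the solutions of $\Lambda=-(2n-1)\pi\ii$ with integer $n$. Equivalently,
\begin{equation}\label{fixed}
\omega=\ii\lambda_n+\gamma\sqrt\omega+\frac\mu{4\delta}\ln\omega+\frac{\kappa+\ln(1+\ee^\Delta)}{2\delta}+O(|\omega|^{-1/2}).
\end{equation}
The term $\ln(1+\ee^\Delta)$ is bounded. Any large solution in the sector therefore has $n$ large and positive, and $\omega=\ii\lambda_n+O(\sqrt n)$. Substituting this back shows that it lies within a bounded distance of
\begin{equation}
\hat\omega_n=\ii\lambda_n+\gamma\sqrt{\ii\lambda_n}+\frac{\mu}{4\delta}\ln(\ii\lambda_n).
\end{equation}

Conversely, take a disc of fixed radius $\rho$ about $\hat\omega_n$. It lies inside the sector for large $n$, because $\re\hat\omega_n\simeq\gamma\sqrt{\lambda_n/2}$. On this disc
\begin{equation}
\Lambda+(2n-1)\pi\ii=-2\delta(\omega-\hat\omega_n)+O(1),
\end{equation}
where the bound on the remainder is independent of $\rho$ once $n$ is large. For large $\rho$, Rouch\'e's theorem gives exactly one zero, which is simple. This is $\omega_n^+$, and it satisfies Eq.~(\ref{quant}). It also satisfies
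\begin{equation}
\sqrt{\omega_n^+}=\sqrt{\ii\lambda_n}+\frac\gamma2+O(n^{-1/2}\ln n).
\end{equation}
Inserting this in Eqs.~(\ref{chi}) and (\ref{fixed}) gives Eq.~(\ref{main}). All these estimates are locally uniform in $B$ and $r_0$. The sequence $\omega_n^-$ follows by conjugation.

It remains to count the other modes. The Wronskian $W(\Psi_{\rm H},\Psi_{\rm in})$ is meromorphic in $\ln\omega$ and not identically zero. Each compact annulus of the sheet (\ref{sheet}) thus contains finitely many TTMs. By Lemma~\ref{lem:low} they do not accumulate at $\omega=0$. \hfill$\square$

\medskip
The theorem has four direct consequences.

\textit{Shape of the spectrum and sign of the imaginary part.} The towers satisfy
\begin{equation}\label{shape}
\omega_{n+1}^\pm-\omega_n^\pm\to\frac{\ii\pi}{\delta},\qquad \frac{(\re\omega_n^\pm)^2}{\im\omega_n^\pm}\to\frac{\gamma^2}{2},\qquad \frac{\re(\omega_n^++\omega_n^-)}{\ln n}\to\frac{\mu}{2\delta}.
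\end{equation}
To leading order they are the two arms of a parabola. In physical units the spacing is $\pi c/[r_0-r_{\rm H}\arctan(r_0/r_{\rm H})]$, which depends on neither $B$ nor $m$. Only finitely many TTMs lie below any horizontal line. Positive imaginary parts are therefore the rule, and the negative ones found in Ref.~\cite{YW} belong to a finite exceptional set.

\textit{Axisymmetric modes.} The theorem includes $m=0$, for which $\mu=0$ but $g>0$. Every vortex with $B\neq0$ and $r_0>0$ thus has infinitely many axisymmetric TTMs. This corrects the statement in Ref.~\cite{YW} that there are none. The term $f\Omega_v^2$ in the potential survives at $m=0$, and its pole is what produces the towers.

\textit{Spectral mobility.} By uniformity, each high overtone moves continuously and keeps its label along any compact path of parameters with $B\ne0$ and $r_0>0$. Let primes denote the end of the path. Eq.~(\ref{main}) gives
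\begin{align}
\omega_n^{\pm\prime}-\omega_n^\pm&=\ii\pi n\Big(\frac1{\delta'}-\frac1\delta\Big)+O(\sqrt n)&&\text{if $r_0$ changes},\\
\omega_n^{\pm\prime}-\omega_n^\pm&=\pm\ee^{\pm\ii\pi/4}\,\gamma\Big(\sqrt{|B'/B|}-1\Big)\sqrt{\frac{\pi n}\delta}+O(\ln n)&&\text{if only $B$ changes}.
\end{align}
These laws quantify the growth of migration with overtone number observed in Ref.~\cite{YW}. The relative displacement tends to a nonzero constant when $r_0$ changes, and to zero when only $|B|$ changes.

\textit{Recovery of the vortex.} Since $\delta$ increases strictly with $r_0$, the first limit in Eq.~(\ref{shape}) determines $r_0$. The second then determines $|B|$, and the third determines $mB$. The overtones of a single $m\neq0$ therefore fix the whole profile.

\medskip
As an independent check, we evaluate by hand the closed expression
\begin{equation}
\mathcal N(\omega)=\frac12+\frac{\ii}{2\pi}\chi(\omega)
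\end{equation}
at the six $m=1$ overtones tabulated in Ref.~\cite{YW}. For modes with $\re\omega<0$ we first apply $(\omega,m)\to(-\bar\omega,-m)$. The omitted term $\ln(1+\ee^\Delta)$ changes $\mathcal N$ by less than $0.01$ at these frequencies, so Eq.~(\ref{quant}) predicts $\mathcal N\approx n$. Our $n$ counts modes within one tower and differs from the overtone label of Ref.~\cite{YW}.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccc}
\hline\hline
$(B,r_0)$ & $\omega$ from Ref.~\cite{YW} & $\mathcal N$ & mode\\ \hline
$(2.5,\,1.2)$ & $14.0285+9.0596\ii$ & $1.05-0.02\ii$ & $\omega_1^+$\\
 & $-9.2416+8.0526\ii$ & $1.05-0.04\ii$ & $\omega_1^-$\\
 & $-11.0341+20.5954\ii$ & $2.02-0.04\ii$ & $\omega_2^-$\\ \hline
$(2,\,1.5)$ & $6.4045+5.6738\ii$ & $1.08-0.00\ii$ & $\omega_1^+$\\
 & $-3.8457+5.0194\ii$ & $1.07-0.03\ii$ & $\omega_1^-$\\
 & $-4.8496+12.5195\ii$ & $2.05-0.02\ii$ & $\omega_2^-$\\
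\hline\hline
\end{tabular}
\caption{The quantization condition at the published $m=1$ overtones. No parameter is fitted.}
\label{tab}
\end{table}

All six values in Table~\ref{tab} lie within $0.09$ of an integer, although $n$ is only $1$ or $2$. The error bounds are not uniform in $m$, and the agreement at such low $n$ is poorer for larger $m$. For example, the $m=3$ mode $9.0957+8.9995\ii$ of the second parameter set gives $\mathcal N=1.42+0.14\ii$. The comparison plays no part in the proof.

\section{Conclusions}\label{sec:con}

We have proved that the TTM spectrum of the DBM with vorticity consists of two infinite towers and a finite remainder, and we have found the towers up to a vanishing error. They arise from interference between reflection at the centre of the drain and reflection near a complex pole of the vorticity. This accounts for their positive imaginary parts and their mobility, for their presence at $m=0$, and for their absence in the irrotational flow.

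Our result does not give an explicit value of $n_0$, and it does not locate the finitely many low modes, which include those that cross the real axis. It also concerns the wave equation and profile of Refs.~\cite{Patrick,YW}. Since the spacing is set by a complex singularity of $V_\theta$, profiles that are close on the real axis may have quite different overtones. Estimates uniform in $m$ and other core profiles are natural next problems.

\appendix

\section{Reflection at the centre}\label{app:centre}

Here we prove Lemma~\ref{lem:centre}. The function $w=p^{1/2}\Psi$ obeys
\begin{equation}
w_{\xi\xi}=\Big(1-\frac5{36\xi^2}+E\Big)w,\qquad E=\frac{v+V_1}{p^2}+\frac5{36\xi^2}+\frac{p_{zz}}{2p^3}-\frac{3p_z^2}{4p^4}.
\end{equation}
Near the centre $z=-\frac13r^3[1+O(r^2)]$. It follows that
\begin{equation}
v+V_1=-\frac5{36z^2}+O(z^{-4/3}),\qquad \xi=pz\,[1+O(z^{2/3}/k)],\qquad p_z=O(z^{-1/3}),\qquad p_{zz}=O(z^{-4/3}).
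\end{equation}
The leading singularities in $E$ cancel. Away from the centre on $\mathcal R_\alpha$, the quantities $v+V_1$, $p_z$ and $p_{zz}$ are all $O(z^{-2})$, and $\xi=kz[1+O(1/k)]$. Hence $|E|\le C|k|^{-2}|z|^{-4/3}$ on the whole ray and near the centre, where $C$ denotes constants independent of $k$. In particular,
\begin{equation}\label{Eint}
\int_{\mathcal R_\alpha,\ |kz|\ge1}|E\,\dd\xi|=O(|k|^{-2/3}).
\end{equation}

The function $\Theta$ is real on $\mathcal R_\pi$ and bounded on the other rays, so $\re(\xi-kz)$ is bounded on each ray. Put $h=|\re(kz)|$, which is nondecreasing outward. Choose $l=j\pm1$ with $|\alpha+\arg k-l\pi|\le\pi$. For $|kz|\ge1$, the asymptotics of $K_{1/3}$ give
\begin{equation}
|U_j|+|U_j'|\le C\ee^{-h},\qquad |U_l|+|U_l'|\le C\ee^{h}.
\end{equation}
Consider the Volterra equation, integrated to the far end of the ray,
\begin{equation}
w(\xi)=U_j(\xi)+\int_\xi^\infty\frac{U_j(\xi)U_l(\xi')-U_l(\xi)U_j(\xi')}{W(U_j,U_l)}\,E(\xi')w(\xi')\,\dd\xi' .
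\end{equation}
Since $|W(U_j,U_l)|=2$, the kernel and its $\xi$ derivative are bounded by $C\ee^{h'-h}$. By Eq.~(\ref{Eint}), iteration converges in the norm $\sup\ee^h|w|$ and gives
\begin{equation}
|w-U_j|+|w'-U_j'|\le C\ee^{-h}\int_\xi^\infty|E\,\dd\xi'|\le C\ee^{-h}|k|^{-2/3}.
\end{equation}
This solution has the prescribed behaviour at the far end. That behaviour determines it uniquely, because it is either recessive or purely oscillatory there.

On the arc $|kz|=1$, the variable $\xi$ stays in a compact part of the logarithmic cover and $E=O(|k|^{-2/3})$. Gronwall's inequality extends the estimate along the arc.

For $r_0=0$ we have $\Omega=O(z^{-2/3})$ and $\Theta=O(z^{1/3})$ near the centre. For $|kz|\ge1$, both $p/k$ and $\xi/(kz)$ are then $1+O(k^{-1}z^{-2/3})$. The bound on $E$ gains a term $C|k|^{-3}|z|^{-8/3}$. This term contributes $O(|k|^{-1/3})$ to Eq.~(\ref{Eint}) and to $E$ on the arc, and the rest of the argument is unchanged. \hfill$\square$

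\section{Reflection at the pole of the vorticity}\label{app:pole}

Here we prove Lemma~\ref{lem:pole}. We use the Liouville--Green theorem in the following form~\cite[Ch.~6, Theorem 11.1]{Olver}. Suppose that $F$ and $V_1$ are holomorphic near a path, that $F\neq0$, and that the real part of $\varphi=\int F^{1/2}\dd\zeta$ is nondecreasing along the path. The initial point may be singular or at infinity. Then $\Psi''=(F+V_1)\Psi$ has a solution $F^{-1/4}\ee^{\varphi}(1+\eta)$ with
\begin{equation}\label{LG}
|\eta|,\ |F^{-1/2}\eta'|\le\ee^{\mathcal V}-1,\qquad \mathcal V=\int\big|F^{-1/4}(F^{-1/4})''-V_1F^{-1/2}\big|\,|\dd\zeta| ,
\end{equation}
where the integral runs from the initial point and is assumed finite. We take $F=p^2+v$.

\textit{Local expansions.} Let $r_p=-\ii r_0$ and $f_p=1+r_0^{-2}$. From $\dd r/\dd\zeta=f$ we get
\begin{equation}
r-r_p=f_p\zeta\,[1+\zeta/r_p^3+O(\zeta^2)],\qquad f=f_p\,[1+2\zeta/r_p^3+O(\zeta^2)].
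\end{equation}
In the strip $|\im\zeta|\le\delta/2$ this gives
\begin{equation}\label{loc}
p=k-\frac\mu{2\zeta}+O(1),\qquad v=\frac{g^2}{\zeta^4}-\frac{2\ii g^2}{r_0\zeta^3}+O(\zeta^{-2}),
\end{equation}
where $g^2=B^2/(4f_p^3)$. At infinity $p-k$ and $V_1$ are $O(\zeta^{-2})$, and $v=O(\zeta^{-8})$. Near the pole, Eq.~(\ref{xi}) gives $\xi=\xi_0+O(\zeta)$ for $\zeta>0$, with
\begin{equation}\label{xi0}
\xi_0=-\ii\delta k+k\zeta+\frac\mu2\ln\frac{2\ii r_0}{f_p\zeta}-m\Omega_{\rm H}\arctan r_0 .
\end{equation}
Define
\begin{equation}
F_0=k^2+\frac{g^2}{\zeta^4},\qquad F_1=-\frac{k\mu}\zeta-\frac{2\ii g^2}{r_0\zeta^3},\qquad \zeta=\ell t,\qquad \ell=\sqrt{g/|k|}.
\end{equation}
Then $F_0=|k|^2(\ee^{2\ii\arg k}+t^{-4})$. Its two zeros in the right half plane are $\zeta_\pm=\ee^{\pm\ii\pi/4}\sqrt{g/k}$.

\textit{Paths.} Put $T=\ee^{\pi/2}$, and use three fixed paths in the $t$ plane:
\begin{itemize}
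\item $\mathcal C_1$ is the polygonal line $-\infty\to-T\to\ii T\to T\to+\infty$.
\item $\mathcal C_2$ is the positive real axis from $0$ to $+\infty$.
\item $\mathcal C_3$ runs along the real axis from $-\infty$ to $-T$, then along the spiral $t=\ii\ee^{-(1+\ii)u}$, $|u|\le\pi/2$, to $1/T$, and then along the real axis to $0$.
\end{itemize}
Their negative real parts lie on the upper edge of the cut. For large $|k|$, all three paths lie in the strip.

On the real parts of the paths, $(1+t^{-4})\dd t^2$ is positive. On the slanted parts of $\mathcal C_1$ we have $\arg\dd t=\pm\pi/4$ and $|t^{-4}|\le4T^{-4}<0.01$. On the spiral,
\begin{equation}
(1+t^{-4})\,\dd t^2=-4\ii\,(\cosh2u\cos2u+\ii\sinh2u\sin2u)\,\dd u^2 .
\end{equation}
The bracket is nonzero and has argument in $[0,\pi]$. At both ends of the spiral the path turns by only $\pi/4$. Hence, with the root continued along each path,
\begin{equation}\label{prog}
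\big|\arg\big(\sqrt{1+t^{-4}}\,\dd t\big)\big|<\pi/3,\qquad |1+t^{-4}|\ge C^{-1}(1+|t|^{-4}).
\end{equation}

By Eq.~(\ref{loc}), $F-F_0=O(|k||\zeta|^{-1}+|\zeta|^{-3})$. For small $\epsilon$, on all three paths,
\begin{equation}
\frac{F}{F_0}=1+O(|k|^{-1/2}),\qquad \frac{F_0}{|k|^2(1+t^{-4})}=1+O(\epsilon).
\end{equation}
By Eq.~(\ref{prog}), $\re\varphi$ therefore increases along each path, from $-\infty$ to $+\infty$, once $\epsilon$ is small and $|k|$ is large. We also have $|F'|\le C|F/\zeta|$, $|F''|\le C|F/\zeta^2|$ and $|V_1|\le C|\zeta|^{-2}$. Thus
\begin{equation}
\mathcal V\le C\int\frac{|\dd\zeta|}{1+|k||\zeta|^2}=O(|k|^{-1/2}).
\end{equation}
Eq.~(\ref{LG}) now describes, along each path, the solutions recessive at its two ends. These are $\Psi_{\rm M}$ at $-\infty$, $\Psi_{\rm out}$ at $+\infty$, and a solution $\Psi_{\rm P}$ recessive as $\zeta\to0^+$. In the next step, $\approx$ denotes equality up to a factor $1+O(|k|^{-1/2})$.

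\textit{Wronskians.} The finite parts of the paths form a counterclockwise loop
\begin{equation}
\mathcal L:\quad T\to\ii T\to-T\to1/T\to T .
\end{equation}
It encloses $\zeta_+$, but no other zero of $F_0$ and not the pole. By Rouch\'e's theorem it encloses exactly one zero of $F$, which is simple. We measure $\varphi$ from that zero. On $\mathcal C_1$ and $\mathcal C_2$ we fix the branches by $F^{-1/4}\to k^{-1/2}$ at $+\infty$, and we put
\begin{equation}
\Phi_+=\lim_{\zeta\to+\infty}(\xi-\varphi).
\end{equation}
With suitable normalizations of $\Psi_{\rm M}$ and $\Psi_{\rm P}$,
\begin{equation}
\Psi_{\rm out}\approx\ee^{-\Phi_+}F^{-1/4}\ee^{-\varphi}\ \text{ on }\mathcal C_1,\mathcal C_2,\qquad
\Psi_{\rm M}\approx F^{-1/4}\ee^{\varphi}\ \text{ on }\mathcal C_1,\qquad
\Psi_{\rm P}\approx F^{-1/4}\ee^{\varphi}\ \text{ on }\mathcal C_2 .
\end{equation}
Consequently $W(\Psi_{\rm M},\Psi_{\rm out})$ and $W(\Psi_{\rm P},\Psi_{\rm out})$ are both $\approx-2\ee^{-\Phi_+}$, and in particular nonzero.

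Following $\Psi_{\rm M}$ along $\mathcal C_3$ to $t=1/T$ completes one counterclockwise circuit of the zero, relative to the branches on $\mathcal C_2$. Such a circuit sends $\varphi$ to $-\varphi$ and $F^{-1/4}$ to $-\ii F^{-1/4}$. At that point, therefore, $\Psi_{\rm M}\approx-\ii F^{-1/4}\ee^{-\varphi}$ and $W(\Psi_{\rm M},\Psi_{\rm P})\approx-2\ii$.

The mirror images of the three paths in the real $t$ axis enclose $\zeta_-$ and involve $\Psi_{\rm in}$ in place of $\Psi_{\rm M}$. They define $\Phi_-$ in the same way. The circuit is now clockwise, so $W(\Psi_{\rm in},\Psi_{\rm P})\approx+2\ii$. We obtain
\begin{equation}\label{Spm}
S(\Psi_{\rm M},\Psi_{\rm P})\approx-\frac\ii2\ee^{2\Phi_+},\qquad S(\Psi_{\rm P},\Psi_{\rm in})\approx-\frac\ii2\ee^{2\Phi_-}.
\end{equation}

\textit{Phases.} With $\zeta_*=T\ell$, we have exactly
\begin{equation}
\Phi_+=\xi(\zeta_*)+\frac12\oint_{\mathcal L}\sqrt F\,\dd\zeta-\int_{\zeta_*}^\infty(\sqrt F-p)\,\dd\zeta ,
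\end{equation}
and likewise for $\Phi_-$ with the mirror loop. In the first term we may replace $\xi$ by $\xi_0$ with error $O(\ell)$. On the loop, $F_1=O(|k|^{3/2})$ and $F=F_0+F_1+O(k)$. Hence $\sqrt F=\sqrt{F_0}+F_1/(2\sqrt{F_0})+O(1)$ there, and the loop has length $O(\ell)$.

For $\zeta\ge\zeta_*$, expand $\sqrt{p^2+v}-p$ to first order about $(p,v)=(k,g^2\zeta^{-4})$. Using Eq.~(\ref{loc}) and $\zeta^{-2}=O(k)$, we find
\begin{equation}
\sqrt F-p=\sqrt{F_0}+\frac{F_1}{2\sqrt{F_0}}-\frac{\dd\xi_0}{\dd\zeta}+O(k^{-1}\zeta^{-2}).
\end{equation}
The remainder integrates to $O(|k|^{-1/2})$. Contracting the loops onto the zeros of $F_0$ gives
\begin{equation}
\Phi_\pm=\lim_{\zeta\to+\infty}\Big[\xi_0(\zeta)-\int_{\zeta_\pm}^\zeta\Big(\sqrt{F_0}+\frac{F_1}{2\sqrt{F_0}}\Big)\dd\zeta\Big]+O(|k|^{-1/2}).
\end{equation}

Since $\sqrt{F_0}=k\sqrt{1-(\zeta_\pm/\zeta)^4}$, the three integrals can be done explicitly. As $\zeta\to+\infty$,
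\begin{align}
\int_{\zeta_\pm}^\zeta\sqrt{F_0}\,\dd\zeta&=k\zeta-Jk\zeta_\pm+o(1),\\
-\frac{k\mu}2\int_{\zeta_\pm}^\zeta\frac{\dd\zeta}{\zeta\sqrt{F_0}}&=-\frac\mu4\operatorname{arcosh}\frac{\zeta^2}{\zeta_\pm^2}=-\frac\mu2\ln\frac{\sqrt2\,\zeta}{\zeta_\pm}+o(1),\\
-\frac{\ii g^2}{r_0}\int_{\zeta_\pm}^\infty\frac{\dd\zeta}{\zeta^3\sqrt{F_0}}&=-\frac{\ii g^2}{r_0k\zeta_\pm^2}\int_0^1\frac{u\,\dd u}{\sqrt{1-u^4}}=\mp\frac{\pi g}{4r_0}.
\end{align}
In the first line we used
\begin{equation}
1+\int_1^\infty\big(1-\sqrt{1-t^{-4}}\big)\dd t=2\int_0^1\frac{u^2\,\dd u}{\sqrt{1-u^4}}=J .
\end{equation}
With Eq.~(\ref{xi0}), this yields
\begin{equation}
2\Phi_\pm=-2\delta\omega+2Jk\zeta_\pm+\mu\ln\frac{2\sqrt2\,\ii r_0}{f_p\zeta_\pm}-2m\Omega_{\rm H}\arctan r_0\pm\frac{\pi g}{2r_0}+O(|k|^{-1/2}).
\end{equation}
Finally, $k\zeta_+=\sqrt{g\omega}$, $\ii/\zeta_+=\sqrt{\omega/g}$ and $\zeta_-=\ee^{-\ii\pi/2}\zeta_+$. Hence $2\Phi_+=\chi+O(|k|^{-1/2})$ and $2\Phi_-=\chi+\Delta+O(|k|^{-1/2})$. Adding the two parts of Eq.~(\ref{Spm}) and using Eq.~(\ref{less}) proves Eq.~(\ref{Spole}). \hfill$\square$

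\section{Absence of TTMs near zero frequency}\label{app:low}

Here we prove Lemma~\ref{lem:low}. With $y=\frac12\ln(r^2-1)$ and $\phi=\Psi/\sqrt r$, Eq.~(\ref{master}) becomes
\begin{equation}
\phi_{yy}=\big(k^2\ee^{2y}+m^2+P_k\big)\phi,\qquad P_k=k^2+2\ii km\,r^2\Omega-m^2r^2\Omega^2-\frac{m^2}{r^2}+(r^2-1)\Omega_v^2 .
\end{equation}
For $\re y\ge y_0$ with $y_0$ large, $P_k=P_0+O(k)$ and $P_0=O(\ee^{-2\re y})$.

Suppose that a sequence of TTMs tends to zero. Passing to a subsequence, we may assume that $\beta=\arg\omega+\pi/2\in[-\pi,\pi]$ converges. On the half line $y=u-\ii\beta$, $u\ge y_0$, the solution $\Psi_{\rm in}$ is recessive. Put $K(u)=K_{|m|}(|k|\ee^u)$. Then $\Psi_{\rm in}/\sqrt r$ is proportional to $Kb$, where
\begin{equation}
b(u)=1+\int_u^\infty N(u,u')P_k\,b(u')\,\dd u',\qquad N(u,u')=K(u')^2\int_u^{u'}\frac{\dd u''}{K(u'')^2}.
\end{equation}

The function $K$ is positive and decreasing, so $0\le N\le u'-u$. Extending the inner integral to $-\infty$ gives $N\le I_{|m|}(s)K_{|m|}(s)$ with $s=|k|\ee^{u'}$, and this is at most $C/s$ for $s\ge1$. The $O(k)$ part of $P_k$ therefore contributes an operator of norm $O(|k|\ln^2|k|)$ on bounded functions. The part $P_0$ contributes an operator of small norm. Moreover $K(u')/K(u'')\to\ee^{-|m|(u'-u'')}$ as $k\to0$.

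By dominated convergence, a multiple of $\Psi_{\rm in}/\sqrt r$ converges locally uniformly to the static solution $\phi_0=\ee^{-|m|y}[1+O(\ee^{-2y})]$. Because these functions solve the differential equation, their derivatives converge too. The solution $\phi_0$ is real for real $y$ and bounded as $y\to+\infty$.

The horizon solution is continuous at $\omega=0$. Hence $\phi_0$ must be proportional to the static solution $\phi_{\rm H}$ with $\phi_{\rm H}\simeq\ee^{\ii m\Omega_{\rm H}y}$ as $y\to-\infty$. If $m\neq0$, then $\phi_{\rm H}$ is not a multiple of a real function. If $m=0$, then $\phi_{\rm H}\to1$ as $y\to-\infty$ and $\partial_y^2\phi_{\rm H}=(r^2-1)\Omega_v^2\,\phi_{\rm H}$, so $\phi_{\rm H}$ is increasing, strictly convex and unbounded. Both cases are contradictions. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{BCS} E.~Berti, V.~Cardoso and A.~O.~Starinets, Class. Quant. Grav. \textbf{26}, 163001 (2009), arXiv:0905.2975.
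\bibitem{MN} L.~Motl and A.~Neitzke, Adv. Theor. Math. Phys. \textbf{7}, 307 (2003).
\bibitem{Andersson} N.~Andersson, Class. Quant. Grav. \textbf{11}, L39 (1994).
\bibitem{CookLu} G.~B.~Cook and S.~Lu, Phys. Rev. D \textbf{107}, 044043 (2023), arXiv:2211.14955.
\bibitem{Chen} C.~Chen, X.~Zhang, Z.~Cao, J.~Jing and S.~Long, \textit{Complete total-transmission modes of Kerr black holes}, arXiv:2609.39609.
\bibitem{Tuncer} F.~Tuncer, V.~Cardoso, R.~Panosso Macedo and T.~F.~M.~Spieksma, Phys. Rev. D \textbf{113}, 104028 (2026), arXiv:2509.19451.
\bibitem{Zhou} Y.-S.~Zhou, M.-F.~Ji, L.-B.~Wu and L.-M.~Cao, Phys. Rev. D \textbf{113}, 124042 (2026), arXiv:2512.16372.
\bibitem{Dong} X.-N.~Dong, L.-B.~Wu, Y.-S.~Zhou and Z.-K.~Guo, \textit{The (in)stability on total transmission modes with small bumps}, arXiv:2609.07167.
\bibitem{KN} U.~Keshet and A.~Neitzke, Phys. Rev. D \textbf{78}, 044006 (2008), arXiv:0709.1532.
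\bibitem{Unruh} W.~G.~Unruh, Phys. Rev. Lett. \textbf{46}, 1351 (1981).
\bibitem{Visser} M.~Visser, Class. Quant. Grav. \textbf{15}, 1767 (1998), arXiv:gr-qc/9712010.
\bibitem{BCL} E.~Berti, V.~Cardoso and J.~P.~S.~Lemos, Phys. Rev. D \textbf{70}, 124006 (2004), arXiv:gr-qc/0408099.
\bibitem{Patrick} S.~Patrick, A.~Coutant, M.~Richartz and S.~Weinfurtner, Phys. Rev. Lett. \textbf{121}, 061101 (2018), arXiv:1801.08473.
\bibitem{YW} Z.~Yu and L.-B.~Wu, \textit{Total transmission modes in draining bathtub model with vorticity}, arXiv:2605.03730.
\bibitem{PK} V.~L.~Pokrovskii and I.~M.~Khalatnikov, Sov. Phys. JETP \textbf{13}, 1207 (1961).
\bibitem{Berry} M.~V.~Berry, J. Phys. A \textbf{15}, 3693 (1982).
\bibitem{Chebotarev} L.~V.~Chebotarev, Phys. Rev. A \textbf{52}, 107 (1995).
\bibitem{Sibuya} Y.~Sibuya, \textit{Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient} (North-Holland, 1975).
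\bibitem{Masoero} D.~Masoero, \textit{Poles of int\'egrale tritronqu\'ee and anharmonic oscillators. A WKB approach}, arXiv:0909.5537.
\bibitem{Param} \textit{Spectral instability of parametrized black hole quasinormal modes in the high-overtone limit via the exact WKB analysis}, arXiv:2512.18631.
\bibitem{Olver} F.~W.~J.~Olver, \textit{Asymptotics and Special Functions} (Academic Press, 1974).
\end{thebibliography}

\end{document}
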